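# An Exact Formula and an Exact Correction to Scaling for the Level Compressibility at the Anderson Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the level number variance $\Sigma_2$ of the Anderson model with box disorder and arbitrary anisotropy through the self-energy of a single site. First, we prove that at a non-metallic energy the slope of $\Sigma_2$ is asymptotically the mean sign of the difference between the self-energies at the two ends of the energy window. This expresses the level compressibility $\chi$ as a single-site probability. Second, we multiply the energy at each site by an independent random mass of variance $\sigma^2$, which leaves all band-centre transfer matrices unchanged. We prove that $\Sigma_2$ then increases by $\sigma^2$ times an explicit eigenfunction overlap, with an error bound valid at every disorder. For multifractal states in a sample of linear size $N$, the increase is of order $N^{-D_2}$. Level statistics therefore has a correction to scaling whose exponent is exactly the correlation dimension $D_2\approx1.3$.

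## 1 Introduction

Most quantitative knowledge of the three-dimensional Anderson metal-insulator transition (MIT) [1,2] comes from finite-size scaling (FSS). Its precision is limited by corrections that decay with the linear size $N$ as $N^{-y}$. With such corrections included, the transfer-matrix method gives the critical exponent $\nu=1.571$, with 95% interval $[1.563,1.579]$ [3].

The exponent $y$ is itself fitted, and the fits disagree. They give $y\approx3.3$ for transfer matrices with box disorder [3], $y\approx1.7$ for wave functions [4,5], and $y\approx1$ in a study that includes level statistics [6]. For the conductance, Polyakov [7] argued that $y=d-D_2$, where $D_2$ is the correlation dimension of the critical states.

The spectrum offers another route to the critical properties. If a window contains $n$ levels, with mean $L$, the number variance and the level compressibility are

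$$
\Sigma_2(L)=\langle n^2\rangle-\langle n\rangle^2,\qquad
\chi=\lim_{L\to\infty}\lim_{N\to\infty}\frac{d\Sigma_2}{dL}. \tag{1}
$$

Ndawana, Römer and Schreiber [8] showed numerically that both obey FSS in an anisotropic model. They obtained $\nu=1.45\pm0.12$ and a critical value $\chi_c=0.28\pm0.06$. Their analysis contains no correction in $N$, and its accuracy at large $L$ is limited by statistics and by the unfolding of the spectrum. The relation $\chi_c=(d-D_2)/2d$ [9] holds only for weak multifractality. Bogomolny and Giraud [10] conjectured instead that $\chi_c=1-D_1/d$, with $D_1$ the information dimension, and recent numerics support this [11].

In this paper we prove two results for the model of Ref. [8]. Theorem 1 gives the limit (1) as a single-site probability, with no levels to count and no mean to subtract. Theorem 2 identifies an irrelevant perturbation of the model and computes its effect on $\Sigma_2$, including the amplitude and the dependence on $L$. The corresponding correction exponent is $D_2$, which is smaller than the fitted values of Refs. [3–5]. The transfer-matrix method cannot detect this perturbation.

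The closest earlier idea is due to Chalker, Lerner and Smith [12], who related the motion of levels under a random diagonal perturbation to eigenfunction overlaps. Their relation for $\Sigma_2$ needs a decoupling approximation, which we avoid. Terms of higher order in frequency also occur in the extended $\sigma$ model [13], and our perturbation can be viewed as a lattice version of the first of them. To our knowledge, neither theorem has appeared before.

## 2 The Model Hamiltonian

On a lattice of $V=N^d$ sites let

$$
H=\sum_x\varepsilon_x|x\rangle\langle x|+\sum_{x\ne r}t_{xr}|x\rangle\langle r| . \tag{2}
$$

The $\varepsilon_x$ are independent and uniform on $[-W/2,W/2]$, with density $p$ and distribution function $F$. The hopping is real and symmetric, with $\sum_r|t_{xr}|\le h$. This covers the isotropic model and the weakly coupled planes of Ref. [8], with periodic or open boundaries. The disorder $W$ may vary with $N$ in a compact subset of $(0,\infty)$.

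We also allow masses $m_x\in[1/b,b]$, for a fixed $b>1$, and consider

$$
H\psi_j=E_jM\psi_j,\qquad M=\mathrm{diag}(m_x),\qquad \sum_xm_x\psi_j(x)^2=1. \tag{3}
$$

The $E_j$ are the levels of the tight-binding Hamiltonian $M^{-1/2}HM^{-1/2}$. They are almost surely simple. The Anderson model is the case $M=1$.

At $E=0$, Equation (3) does not contain $M$. All these models therefore have the same band-centre transfer matrices, and hence the same $W_c$ and $\nu$.

For $G(z)=(H-zM)^{-1}$, the Schur complement formula gives

$$
G_{xx}(z)=\sum_j\frac{\psi_j(x)^2}{E_j-z}=\frac1{\varepsilon_x-\theta_x(z)},\qquad \theta_x(z)=m_xz+s_x(z). \tag{4}
$$

Here $s_x$ depends on neither $\varepsilon_x$ nor $m_x$. We call $\theta_x$ the self-energy. It maps the upper half-plane into itself and increases between its real poles. The levels with $\psi_j(x)\neq0$ solve $\theta_x(E_j)=\varepsilon_x$, and $\psi_j(x)^2=1/\theta_x'(E_j)$.

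We need four elementary facts.

*Counting.* The number of levels below $E$ is the number of negative eigenvalues of $H-EM$. Let $n=n(E_1,E_2)$ count the levels in $[E_1,E_2)$, and let $c_x$ be the same count with site $x$ deleted. Write $\omega=E_2-E_1$ and $\theta_i=\theta_x(E_i)$. Additivity of inertia under Schur complements gives

$$
n=c_x+\mathbf 1(\varepsilon_x<\theta_2)-\mathbf 1(\varepsilon_x<\theta_1). \tag{5}
$$

*Spectral averaging* [14]. For $g\ge0$, the substitution $\varepsilon_x=\theta_x(E)$ gives

$$
\int d\varepsilon_x\sum_j\psi_j(x)^2\,g(E_j,\varepsilon_x)=\int dE\;g\big(E,\theta_x(E)\big). \tag{6}
$$

*Moments* [14,15]. Insert the normalization (3) and use Equation (6), $p\le1/W$ and $n\le c_x+1$. This gives

$$
\langle n\rangle\le \frac{bV\omega}W,\qquad \langle n^2\rangle\le\frac{bV\omega}W\Big(1+\frac{bV\omega}W\Big). \tag{7}
$$

These bounds also hold when sites are deleted.

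*Non-resonant sites.* If $|\varepsilon_x-m_xE_j|\ge W/8$, Equation (3) and the Cauchy–Schwarz inequality give

$$
\psi_j(x)^2\le\frac{64h}{W^2}\sum_r|t_{xr}|\,\psi_j(r)^2. \tag{8}
$$

## 3 Finite-Size Scaling

The usual scaling form for a dimensionless quantity is [3]

$$
X(N,W)=f(\tau N^{1/\nu})+N^{-y}f_1(\tau N^{1/\nu})+\dots,\qquad \tau=1-W/W_c . \tag{9}
$$

Our proofs do not assume it. The properties of the critical point that we do use are listed here as hypotheses.

For the leading term we take $M=1$ and average over energy, as is done numerically. Let $E$ be uniform in an interval $J\subset[-W/4,W/4]$. This interval may shrink with $N$, provided $V|J|\to\infty$. Averages then run over the disorder, over $E$, and over a uniformly chosen site $x$.

By Equation (6), the mean density of states per site is $\rho=\langle p(\theta_x(E))\rangle$. We assume that it stays bounded away from zero. The window is $[E,E+\omega)$ with $\omega=L/\rho V$, so that $\langle n\rangle=L+o(1)$.

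**(H1)** $\operatorname{Im}\theta_x(E+i/V)\to0$ in probability.

**(H2)** $\limsup_{N\to\infty}\Sigma_2(L)=o(L^2)$ as $L\to\infty$.

Hypothesis (H1) is the standard criterion for a non-metal, that the typical level width vanishes [16]. It is expected in the insulator and at the MIT, where the typical local density of states decays as a power of $N$ [2]. Hypothesis (H2) is much weaker than linear growth of $\Sigma_2$.

For the correction term we use a smooth version of the integrated variance of Ref. [8]. Fix $\lambda>0$ and put $\Omega=\lambda/V$. Let $\varphi\ge0$ be smooth, of unit integral, and compactly supported in $\{-1<a_1<a_2<1\}$. Define

$$
\eta=\iint w(E_1,E_2)\operatorname{Var}n(E_1,E_2)\,dE_1dE_2,\qquad
w=\frac1{\Omega^{2}}\,\varphi\Big(\frac{E_1}\Omega,\frac{E_2}\Omega\Big). \tag{10}
$$

The corresponding overlap at site $x$ is

$$
Q_x[m]=\sum_{j,k}w(E_j,E_k)\,(E_k-E_j)^2\,\psi_j(x)^2\psi_k(x)^2 . \tag{11}
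$$

The following quantities refer to the Anderson model $M=1$:

$$
Q=\sum_x\langle Q_x[1]\rangle,\qquad
\alpha_x=\sum_j\frac{\Omega\,\psi_j(x)^2}{\sqrt{E_j^2+\Omega^2}},\qquad
A=\sum_x\alpha_x^2 . \tag{12}
$$

Thus $A$ is an inverse participation ratio for the states near the window.

In terms of the local density of states $\rho_x$, we have $Q=\iint w\,\omega^2K$ with $K=\sum_x\langle\rho_x(E_1)\rho_x(E_2)\rangle$. At the MIT, Chalker's scaling law [17] states that

$$
K\propto V\,\omega^{-(1-D_2/d)} \tag{13}
$$

for $\omega$ down to the level spacing. This is the source of the last hypothesis.

**(H3)** At $W=W_c$ we have $Q\asymp N^{-D_2}$ and $\langle A^{3/2}\rangle=o(N^{-D_2})$, with $0<D_2<d$.

The first part is Equation (13) at $\omega\sim1/V$. The second part holds if $\langle A\rangle=O(N^{-D_2})$ and $\langle A^2\rangle=o(\langle A\rangle)$. It excludes a mean participation ratio that is carried by rare samples with $A$ of order one.

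## 4 Results

### 4.1 The spectral rigidity

We begin with an identity for $M=1$ that is exact at every size and disorder. Since the levels are simple,

$$
n(E_1,E_2)^2=\sum_{E_1\le E_j<E_2}\big[2n(E_1,E_j)+1\big].
$$

Insert $\sum_x\psi_j(x)^2=1$, apply Equation (6), and differentiate with respect to $E_2$. At $\varepsilon_x=\theta_2$, Equation (5) gives $2n+1=2c_x+\operatorname{sgn}(\theta_2-\theta_1)$. Hence

$$
\frac{d\langle n^2\rangle}{d\omega}=V\big\langle p(\theta_2)\,[2c_x+\operatorname{sgn}(\theta_2-\theta_1)]\big\rangle,\qquad
\frac{d\langle n\rangle}{d\omega}=V\langle p(\theta_2)\rangle .
$$

Set $Y(E)=V^{-1}\sum_xp(\theta_x(E))$, which lies in $[0,1/W]$. Then

$$
\rho\,\frac{d\Sigma_2}{dL}=\big\langle p(\theta_2)\operatorname{sgn}(\theta_2-\theta_1)\big\rangle
+2\big\langle p(\theta_2)(c_x-n)\big\rangle
+2\operatorname{Cov}\big(Y(E+\omega),n\big). \tag{14}
$$

### 4.2 The compressibility as a single-site probability

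A prime will denote conditioning on $|\theta_x(E)|<W/2$, an event of probability $\rho W$.

**Theorem 1.** *Let $M=1$ and assume* (H1) *and* (H2). *For every fixed $L>0$, as $N\to\infty$,*

$$
\frac{d\Sigma_2}{dL}=\big\langle\operatorname{sgn}[\theta_x(E+\omega)-\theta_x(E)]\big\rangle'+o(1). \tag{15}
$$

*In particular, whenever the limits in Equation* (1) *exist,*

$$
\chi=1-2\lim_{L\to\infty}\lim_{N\to\infty}\operatorname{Prob}'\big[\theta_x(E+\omega)<\theta_x(E)\big]. \tag{16}
$$

*Proof.* We show that the last two terms of Equation (14) vanish in the limit.

*Step 1: the self-energy varies little across the window.* Let $z=E+i/V$, and let $u$ be a standard Cauchy variable. For fixed $E$ and disorder, $\theta_x(E+u/V)$ is Cauchy distributed, with centre $\operatorname{Re}\theta_x(z)$ and width $\operatorname{Im}\theta_x(z)$ [18]. This follows from the Poisson formula applied to $g\circ\theta_x$, for bounded harmonic $g$.

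By (H1), $\theta_x(E+u/V)-\operatorname{Re}\theta_x(z)\to0$ in probability. The same holds when $u$ is uniform on $[0,1]$ or on $[a,a+1]$, since these densities are bounded by a multiple of the Cauchy density. A shift of $E$ by $O(1/V)$ changes its law by $o(1)$ in total variation. Therefore, uniformly for bounded $a$,

$$
\theta_x(E+a/V)-\theta_x(E)\to0\quad\text{in probability}. \tag{17}
$$

By Equation (5), $\langle|c_x-n|\rangle=\langle|F(\theta_2)-F(\theta_1)|\rangle\to0$. This disposes of the second term in Equation (14).

*Step 2: the edges of the box are harmless.* Let $B$ be a subset of $\{|u|\ge3W/8\}$. Equation (6) gives

$$
\operatorname{Prob}[\theta_x(E)\in B]=\frac1{|J|}\int_Bdu\,\Big\langle\sum_{E_j\in J}\psi_j(x)^2\Big\rangle_{\varepsilon_x=u}.
$$

Apply Equation (8), and then Equation (6) at each neighbour $r$. The probability is at most a constant times $|B|$. Thus $\theta_x(E)$ is unlikely to lie close to the jumps of $p$ at $\pm W/2$.

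Together with Equation (17), this gives $p(\theta_x(E+a/V))-p(\theta_x(E))\to0$ in mean. Since $Y$ is bounded, $Y(E+a/V)-Y(E)\to0$ in mean square.

*Step 3: the covariance.* Let $n_k$ count the levels in $[E+k\omega,E+(k+1)\omega)$. Its second moment is bounded by Equation (7). Shifting $E$ and then using Step 2, we obtain for each fixed $k$

$$
\operatorname{Cov}\big(Y(E+\omega),n_0\big)=\operatorname{Cov}\big(Y(E+(k+1)\omega),n_k\big)+o(1)=\operatorname{Cov}\big(Y(E),n_k\big)+o(1).
$$

Average over $k=0,\dots,R-1$. The Cauchy–Schwarz inequality gives

$$
\big|\operatorname{Cov}\big(Y(E+\omega),n_0\big)\big|\le\frac{\Sigma_2(RL)^{1/2}}{WR}+o(1).
$$

Let $N\to\infty$ and then $R\to\infty$. By (H2), the covariance tends to zero.

Finally, Step 2 lets us replace $p(\theta_2)$ by $p(\theta_1)$ in the first term of Equation (14). This gives Equation (15). ∎

Each sample of the sign needs only two solutions of a sparse linear system, through $\theta_x=\varepsilon_x-1/G_{xx}$. Its variance is at most one for every $L$. The density $\rho$ enters only in labelling the window by $L$.

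### 4.3 The integrated variance with random masses

Now let the masses be independent of each other and of the $\varepsilon_x$. They share one distribution on $[1/b,b]$, with mean $1$ and variance $\sigma^2$. Let $\eta^{(m)}$ denote the quantity (10) for this model, with the variance taken over site energies and masses. Let $\eta^{(1)}$ denote it for the Anderson model.

Below, $C$ stands for constants that depend only on $\varphi$, $\lambda$, $b$, $h$ and the range of $W$.

**Theorem 2.** *For every disorder, and every size with $b\Omega\le W/4$,*

$$
\Big|\eta^{(m)}-\eta^{(1)}-\sigma^2Q\Big|\le C\sigma^2\Big(\langle A^{3/2}\rangle+\frac1V\Big),\qquad 0\le Q\le C\langle A\rangle . \tag{18}
$$

None of (H1)–(H3) is needed here, and $\sigma$ need not be small.

*Proof.* We switch on the masses one site at a time.

*Step 1: dependence on one mass.* Fix $E_1<E_2$ and all variables at sites other than $x$. Put $m_x=u$, so that $\theta_i=uE_i+s_x(E_i)$. Averaging Equation (5) over $\varepsilon_x$ gives

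$$
\langle n\rangle_x=c_x+\Delta,\qquad \langle n^2\rangle_x=c_x^2+2c_x\Delta+|\Delta|,\qquad \Delta=F(\theta_2)-F(\theta_1). \tag{19}
$$

Both averages are continuous and piecewise linear in $u$. The slope of the second is

$$
\big[2c_x+\operatorname{sgn}(\theta_2-\theta_1)\big]\,\big[E_2\,p(\theta_2)-E_1\,p(\theta_1)\big].
$$

For almost all $E_1,E_2$, this slope has two kinds of jumps:

- At a *crossing*, $\theta_1=\theta_2=\theta$, it increases by $2\omega\,p(\theta)$.
- At an *edge*, $\theta_i=\pm W/2$, it changes by at most $(2c_x+1)|E_i|/W$.

The slope of $\langle n\rangle_x$ has only edge jumps, and they obey the same bound.

Because $m_x$ has mean one, any such function $g$ satisfies

$$
\langle g(m_x)\rangle-g(1)=\int q(u)\,g''(du),\qquad q(u)=\langle(m_x-u)_+\rangle-(1-u)_+ . \tag{20}
$$

The kernel $q$ is nonnegative, is supported in $[1/b,b]$, and has integral $\sigma^2/2$. It remains to integrate the jumps against $w\,q$.

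*Step 2: the crossings.* At a crossing, $E_1$ and $E_2$ are both levels of the system with $m_x=u$ and $\varepsilon_x=\theta$. Conversely, every pair of levels whose wave functions do not vanish at $x$ arises in this way. We may therefore change variables from $(E_1,E_2)$ to $(u,\theta)$, summing over pairs.

Differentiating $\theta=uE_j+s_x(E_j)$ gives

$$
dE_j=\psi_j(x)^2\,(d\theta-E_j\,du).
$$

The Jacobian for the pair $j,k$ is thus $\psi_j(x)^2\psi_k(x)^2(E_k-E_j)$. The crossings contribute exactly

$$
\iint dE_1dE_2\;w\cdot2\omega\,p(\theta)\,q(u)=2\int du\,q(u)\int d\theta\,p(\theta)\,Q_x[m].
$$

The integral over $\theta$ is the average over $\varepsilon_x$.

*Step 3: the edges.* Consider $\theta_2=e$ with $e=\pm W/2$. The case $\theta_1=e$ is the same. Let $c^*$ count the levels in $[-\Omega,\Omega]$ with $x$ deleted, so that $c_x\le c^*$.

At fixed $\theta$ we have $|dE_2|=|E_2|\,\psi(x)^2du$. Also $|E_i|\le\Omega$ and $w\le C/\Omega^2$. After the integral over $E_1$, the edge contributes at most

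$$
C\,\Omega\int du\,q(u)\,(2c^*+1)\sum_{|E_j|\le\Omega}\psi_j(x)^2\Big|_{\varepsilon_x=e,\;m_x=u}.
$$

Since $b\Omega\le W/4$, Equation (8) applies and replaces $\psi_j(x)^2$ by a sum over neighbours $r$.

For each $r$, use $c^*\le c^{**}+1$, where $c^{**}$ is the count with both $x$ and $r$ deleted. This count does not depend on $\varepsilon_r$. Averaging over $\varepsilon_r$ with Equation (6) therefore gives a factor of at most $2\Omega/W$, and $\langle c^{**}\rangle\le C$ by Equation (7).

The edges thus contribute at most $C\sigma^2\Omega^2$ per site, or $C\sigma^2/V$ in total.

*Step 4: summation.* Order the sites. Let $m^{x,u}$ be the configuration with random masses before $x$, mass $u$ at $x$, and unit masses after $x$.

Step 3 shows that the total change of $\langle n\rangle$, integrated in absolute value against $w$, is at most $C\sigma^2/V$. By Equation (7), the same holds for $\langle n\rangle^2$. Summing Equation (20) over the sites gives

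$$
\eta^{(m)}-\eta^{(1)}=2\sum_x\int du\,q(u)\,\big\langle Q_x[m^{x,u}]\big\rangle+O(\sigma^2/V). \tag{21}
$$

Appendix A proves that, for each realization of the site energies,

$$
Q_x[m]\le C\alpha_x^2,\qquad
\big\langle\,|Q_x[m^{x,u}]-Q_x[1]|\,\big\rangle_m\le C\alpha_x^2A^{1/2}. \tag{22}
$$

Insert these bounds into Equation (21), and use $2\int q=\sigma^2$ and $\sum_x\alpha_x^2=A$. This gives Equation (18). ∎

Step 4 also shows that the masses change the mean number of levels only by $O(\sigma^2/V)$. The effect is therefore not an artefact of unfolding.

### 4.4 Corrections to FSS

**Corollary.** *If $\langle A\rangle\to0$, then $\eta^{(m)}-\eta^{(1)}\to0$ for every mass distribution. If* (H3) *holds and $\sigma>0$, then at the MIT*

$$
\eta^{(m)}-\eta^{(1)}=\sigma^2Q\,[1+o(1)]\asymp N^{-D_2}. \tag{23}
$$

*Hence $\eta$ can approach its limit faster than $N^{-D_2}$ for at most one value of $\sigma^2\ge0$.*

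*Proof.* Equations (21) and (22) give $|\eta^{(m)}-\eta^{(1)}|\le C\sigma^2(\langle A\rangle+1/V)$, which is the first claim. Under (H3), both error terms in Equation (18) are $o(Q)$, which gives Equation (23).

Two models with variances $\sigma_1^2\ne\sigma_2^2$ then differ by $(\sigma_1^2-\sigma_2^2)Q\,[1+o(1)]$. If they converge, they have the same limit, and they cannot both lie within $o(N^{-D_2})$ of it. ∎

The limiting variance is thus universal within this family, while the leading correction exponent of level statistics obeys

$$
y\le D_2 . \tag{24}
$$

In three dimensions $D_2=1.3\pm0.1$ [8]. A larger exponent taken from transfer-matrix data, such as $y\approx3.3$, can describe the level statistics of at most one value of $\sigma^2$, although all the models share those data.

The remaining statements of this subsection use the scaling forms (9) and (13), and are no more rigorous than those forms.

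Theorem 2 says that, after smoothing over the window, the correction to $\Sigma_2$ is $\sigma^2\omega^2K$. Its shape can be measured from the eigenfunctions of a single model, so a fit needs only one additional amplitude. For large fixed $L$ and $N\to\infty$, Equation (13) gives

$$
\delta\Big(\frac{\Sigma_2}L\Big)\propto\Big(\frac L{N^d}\Big)^{D_2/d}. \tag{25}
$$

This term grows with $L$, so it cannot be represented by the inverse powers of $L$ used for extrapolation in Ref. [8]. It gives a quantitative reason why the order of the limits in Equation (1) matters. Through Equation (9), it also shifts the crossing points of curves for different sizes by an amount of order $N^{-D_2-1/\nu}$.

## 5 Conclusion

Both results come from one random variable, the difference $\theta_x(E_2)-\theta_x(E_1)$. Its sign determines the limiting number variance and the compressibility through Equations (15) and (16). Its zeros determine the correction (18), whose exponent at the MIT is $D_2$.

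Theorem 2 is unconditional. Theorem 1 and the identification of the exponent rest on (H1)–(H3), which are standard properties of the critical point but are not proved here for the three-dimensional model.

We have determined how the amplitude of the $N^{-D_2}$ term depends on $\sigma^2$, but not its value at $\sigma=0$. We know of no reason for it to vanish there, but cannot exclude that it does. We also give no new numerical values of $\nu$, $W_c$ or $\chi_c$. Equations (16) and (25) provide an estimator and a correction term with which those values can be recomputed.

## Appendix A: Comparison of the overlaps

We prove Equation (22). The site energies are fixed throughout. Let $G^m$ and $\alpha_x[m]$ be defined with masses $m$, and let $G$ and $\alpha_x$ refer to $M=1$.

*Bounds uniform in the masses.* For $s>0$, put $f=G^m(is)|x\rangle$ and $f_0=G(is)|x\rangle$. The resolvent identity gives

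$$
f=f_0+is\,G^m(is)(M-1)f_0 .
$$

Since $\|G^m(is)\|\le b/s$ and $\|M-1\|\le b$, we have $\|f\|\le(1+b^2)\|f_0\|$. It follows that

$$
\operatorname{Im}G^m_{xx}(is)=s\langle f|M|f\rangle\le C\operatorname{Im}G_{xx}(is).
$$

The spectral representation (4) gives

$$
\alpha_x[m]=\frac{2\Omega}\pi\int_\Omega^\infty\frac{\operatorname{Im}G^m_{xx}(is)}{\sqrt{s^2-\Omega^2}}\,ds .
$$

Hence $\alpha_x[m]\le C\alpha_x$ for every $m$.

The factor $w\,\omega^2$ is bounded, and vanishes unless both energies lie in $[-\Omega,\Omega]$. Therefore $Q_x[m]\le C\alpha_x[m]^2\le C\alpha_x^2$. This is the first bound in Equation (22). It implies the second when $A>1$, so assume from now on that $A\le1$.

Let $|\operatorname{Re}z|\le\Omega$ and $0<\gamma=|\operatorname{Im}z|\le\Omega$. Then

$$
\frac1{|E_j-z|}\le\frac{C\,\Omega}{\gamma\sqrt{E_j^2+\Omega^2}} .
$$

Expanding in eigenfunctions and using the Cauchy–Schwarz inequality, we obtain for every $m$

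$$
|G^m_{xr}(z)|\le C\sqrt{\alpha_x\alpha_r}\,/\gamma . \tag{A1}
$$

*Self-averaging.* The resolvent identity and Equation (A1) give

$$
\Big|\frac{\partial G^m_{xx}}{\partial m_r}\Big|=\big|z\,(G^m_{xr})^2\big|\le\frac{C\Omega\,\alpha_x\alpha_r}{\gamma^2},\qquad
\Big|\frac{\partial^2G^m_{xx}}{\partial m_r^2}\Big|=\big|2z^2(G^m_{xr})^2G^m_{rr}\big|\le\frac{C\Omega^2\alpha_x\alpha_r^2}{\gamma^3}.
$$

Take $m=m^{x,u}$. There are three contributions to $G^m_{xx}-G_{xx}$.

1. Changing $u$ to $1$ costs at most $C\Omega\alpha_x^2/\gamma^2$, and $\alpha_x\le A^{1/2}$.
2. The Efron–Stein inequality [19] bounds the variance of a function of independent variables by the sum of its mean squared changes when one variable is resampled. The standard deviation of $G^m_{xx}$ is therefore at most $C\Omega\alpha_xA^{1/2}/\gamma^2$.
3. To estimate the mean, replace the random masses by $1$ one at a time. The linear Taylor terms vanish because $\langle m_r\rangle=1$. The remainders add up to at most $C\Omega^2\alpha_xA/\gamma^3$.

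Since $A\le1$ and $\gamma\le\Omega$, these combine to

$$
\big\langle|G^m_{xx}(z)-G_{xx}(z)|\big\rangle_m\le C\,\Omega^2\alpha_xA^{1/2}/\gamma^3. \tag{A2}
$$

*From resolvents to overlaps.* Apply the Helffer–Sjöstrand formula [20] in each variable to the smooth, compactly supported function $(a_2-a_1)^2\varphi(a_1,a_2)$. It gives

$$
(a_2-a_1)^2\varphi(a_1,a_2)=\iint\frac{\Phi(\zeta_1,\zeta_2)}{(a_1-\zeta_1)(a_2-\zeta_2)}\,d^2\zeta_1\,d^2\zeta_2 .
$$

Here $\Phi$ is supported where $|\operatorname{Re}\zeta_i|,|\operatorname{Im}\zeta_i|\le1$, and $|\Phi|\le C|\operatorname{Im}\zeta_1\operatorname{Im}\zeta_2|^3$. Consequently

$$
Q_x[m]=\Omega^2\iint\Phi(\zeta_1,\zeta_2)\,G^m_{xx}(\Omega\zeta_1)\,G^m_{xx}(\Omega\zeta_2)\,d^2\zeta_1\,d^2\zeta_2 .
$$

Subtract the same expression for $M=1$, changing one factor at a time. Bound the difference by Equation (A2) and the other factor by Equation (A1). The powers of $\Omega$ cancel, and $\Phi$ absorbs the inverse powers of $\operatorname{Im}\zeta_i$. The result is at most $C\alpha_x^2A^{1/2}$, which completes the proof of Equation (22). ∎
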